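\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\mcN}{\mathcal{N}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\pagestyle{plain}

\title{Either $\bbC(t)$ is undecidable or points descend from radical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Say that \emph{radical descent} holds if a projective variety over $\bbC(t)$ with a point over $\bbC(t^{1/n})$ has a point over $\bbC(t)$, provided $n$ is coprime to an integer depending only on the size of the equations. We show that if radical descent fails, then every function field of a complex curve uniformly defines its finite subsets. In particular $\bbC(t)$ then defines $\bbZ$ and $\bbC[t]$, and is undecidable. A proof that $\bbC(t)$ is decidable, or merely that it does not define $\bbC[t]$, would therefore establish radical descent for all projective varieties.
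\end{abstract}

\maketitle

\section{The main theorem}

Most function fields are known to have undecidable theories. R.~Robinson~\cite{RRobinson} proved this for $k(t)$ with $k$ formally real, Kim and Roush~\cite{KimRoush} for $\bbC(t_1,t_2)$, and Eisentr\"ager and Shlapentokh~\cite{ES} in positive characteristic. The field $\bbC(t)$ has been an exception since the 1960s. We do not know whether it is decidable, or whether it defines the ring $\bbC[t]$.

Recent work has approached $\bbC(t)$ through elliptic curves. Scanlon~\cite{Scanlon} explained how to define complex multiplication and isogeny in this field, and showed that the first of these gives only a decidable structure. Dembner and Franklin~\cite{DF}, and independently Conant, Freitag, Terry, and Ye~\cite{CFTY}, added a marked torsion point and obtained the strict order property. Their formulas detect how far one has climbed a tower of $p$-power isogenies, for a single prime $p$.

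Here we consider the isogenies $y \mapsto y^n$ of the multiplicative group, at infinitely many primes at once. We do \emph{not} settle the decidability of $\bbC(t)$. We prove an unconditional dichotomy, which ties both open questions above to a statement about rational points.

A \emph{system of complexity $d$} is a list $\Phi = (\Phi_1, \dots, \Phi_d)$ of polynomials in $\bbC[T, X_0, \dots, X_d]$, each of total degree at most $d$ and homogeneous in the $X_i$. Setting $T = t$ gives a projective variety $V_\Phi \subseteq \bbP^d$ over $\bbC(t)$, possibly singular or reducible. Every projective variety over $\bbC(t)$ arises in this way for some $d$.

\begin{definition}\label{def:descent}
\emph{Radical descent holds in complexity $d$} if there is an integer $N \geq 1$ such that
\[ V_\Phi\bigl(\bbC(t^{1/n})\bigr) \neq \emptyset \quad \Longrightarrow \quad V_\Phi\bigl(\bbC(t)\bigr) \neq \emptyset \]
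for every system $\Phi$ of complexity $d$ and every $n \geq 1$ coprime to $N$.
\end{definition}

Geometrically, this concerns a bounded family of fibrations over $\bbP^1$. It says that a rational multisection of degree coprime to $N$, totally ramified over $0$ and $\infty$, forces the existence of a section.

\begin{theorem}\label{thm}
At least one of the following is true.
\begin{enumerate}
\item Radical descent holds in every complexity.
\item In every function field $F$ of a complex curve, the finite subsets of $F$ form a uniformly definable family. The ring $\bbZ$ is definable without parameters, and $\bbC[\tau]$ is definable for each nonconstant $\tau \in F$. In particular, $\Th(F)$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that radical descent fails in complexity $d$. Let $\mcN_d$ be the set of $n$ for which some $V_\Phi$ of complexity $d$ has a point over $\bbC(t^{1/n})$ but none over $\bbC(t)$. Then $1 \notin \mcN_d$, and for each $N$ some element of $\mcN_d$ is coprime to $N$. Hence $\mcN_d$ contains infinitely many pairwise coprime integers.

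Let $F = \bbC(B)$, where $B$ is a smooth projective curve of genus $g$. The constants are defined by the formula $\exists y\,(y^2 = x^{2g+3} + 1)$, since $B$ does not dominate a curve of genus $g+1$. In the next section we construct a set $D \subseteq F^\times$, definable without parameters, with two properties:
\begin{itemize}
\item[(D1)] $w^n \in D$ for every nonconstant $w \in F$ and every $n \in \mcN_d$;
\item[(D2)] no element of $D$ has a simple zero on $B$.
\end{itemize}
We now use $D$ to code finite sets.

\smallskip
\emph{Step 1: Given $f_1, \dots, f_r \in F^\times$ and a nonconstant $h \in F$, the group generated by $h, f_1, \dots, f_r$ contains an element $x$ with $x f_i \in D$ for all $i$.}

Choose pairwise coprime $n_1, \dots, n_r \in \mcN_d$. By the Chinese remainder theorem there are integers $e_i$ with $e_i \equiv -1 \pmod{n_i}$ and $e_i \equiv 0 \pmod{n_j}$ for $j \neq i$. Put
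\[ x = h^{\ell n_1 \cdots n_r} f_1^{e_1} \cdots f_r^{e_r}. \]
Then $x f_i$ is an $n_i$-th power. For all but finitely many integers $\ell$, every $x f_i$ is nonconstant, and (D1) applies.

\smallskip
\emph{Step 2: Let $m = 4g + 8$ and $G(Z) = (Z-1)(Z-2) \cdots (Z-m)$. For every $x \in F^\times$, the set
\[ S(x) = \{ z \in F \setminus \bbC : x\,G(z) \in D \} \]
is finite.}

Let $\Sigma \subseteq B$ be the set of zeros and poles of $x$, and let $z \in S(x)$ have degree $\delta \geq 1$. By Riemann--Hurwitz, $z^{-1}\{1, \dots, m\}$ has at least $m\delta - (2g - 2 + 2\delta)$ points. By (D2), $z$ is ramified at each of these points outside $\Sigma$, so at most $m\delta/2$ of them lie outside $\Sigma$. The set $\Sigma_z = \Sigma \cap z^{-1}\{1, \dots, m\}$ therefore satisfies
\[ |\Sigma_z| \geq (2g+2)\delta - 2g + 2 \geq 2\delta + 2. \]
Suppose that $z, z' \in S(x)$ have $\Sigma_z = \Sigma_{z'}$ and agree on this set. Then $z - z'$ vanishes at more than $\deg z + \deg z'$ points, so $z = z'$. There are only finitely many partial functions from $\Sigma$ to $\{1, \dots, m\}$, and the claim follows.

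\smallskip
\emph{Step 3: Every finite set $A \subseteq F \setminus \bbC$ has the form
\[ \{ z \in S(x) : x'(z - c) \in D \} \]
for some $x, x' \in F^\times$ and $c \in \bbC$.}

Write $A = \{z_1, \dots, z_r\}$ and fix a nonconstant $h \in F$. Applying Step~1 to the $G(z_i)$ gives $x$ with $A \subseteq S(x)$. By Step~2, the set $J = S(x) \setminus A$ is finite. Let $\Sigma' \subseteq B$ be the finite set consisting of
\begin{itemize}
\item the zeros and poles of $h$, and the poles of the $z_i$;
\item the ramification points of the functions $z \in J$;
\item the zeros of the functions $z - z_i$ with $z \in J$.
\end{itemize}
Choose $c \in \bbC$ outside $z(\Sigma')$ for every $z \in J$. Step~1 gives an element $x'$ in the group generated by $h$ and the $z_i - c$, with $x'(z_i - c) \in D$ for all $i$.

Now let $z \in J$, and choose $P \in B$ with $z(P) = c$. Then $P \notin \Sigma'$. So $z - c$ has a simple zero at $P$, while $h$ and all the $z_i - c$ are units there. Thus $x'(z-c)$ has a simple zero, and it does not lie in $D$.

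\smallskip
Any finite subset of $F$ has a translate that avoids $\bbC$. Consequently the sets
\[ \{ z \in F : z + b \in S(x) \text{ and } x'(z + b - c) \in D \}, \]
for $x, x' \in F^\times$, $b \in F$, and $c \in \bbC$, are exactly the finite subsets of $F$. We may therefore quantify over finite sets.

An element $a \in F$ is a natural number if and only if there is a finite set $A \ni 0$ such that every $z \in A$ satisfies $z = a$ or $z + 1 \in A$. This defines $\bbZ$, so $\Th(F)$ is undecidable.

Finally, $f$ is a nonzero element of $\bbC[\tau]$ if and only if $f$ lies in a finite set $A \subseteq F^\times$ such that every nonconstant $w \in A$ equals $(\tau - a) w'$ for some $a \in \bbC$ and $w' \in A$. In one direction, factor $f$ into linear factors. In the other, passing from $w$ to $w'$ strictly increases the order at a fixed pole of $\tau$. Since $A$ is finite, the sequence starting at $f$ must reach a constant.
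\end{proof}

Steps 1--3 combine two classical ideas: G\"odel's coding by the Chinese remainder theorem, and the ramification count behind the Mason--Stothers theorem. Defining $\bbZ$ from finite sets is also classical; see J.~Robinson~\cite{JRobinson}.

It remains to construct $D$. The difficulty is that (D2) is a condition on valuations, and no nontrivial valuation is known to be definable in $F$. Moreover, we know nothing about the varieties $V_\Phi$ beyond their complexity. We get around both problems with one universal quantifier over the constants. If a system is solvable at \emph{every} constant multiple of $x$, then letting the constant degenerate magnifies any chosen zero of $x$.

\begin{remark}
For $F = \bbC(t)$ the criterion used above is also necessary. The proof is unchanged if (D2) is only required outside a fixed finite subset of $B$, since that set can be added to $\Sigma$ and $\Sigma'$. If $\bbC[t]$ is definable, then so is the set of nonzero functions with no simple zero on the affine line. Hence, allowing parameters, the following are equivalent:
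\begin{enumerate}
\item $\bbC[t]$ is definable in $\bbC(t)$;
\item the finite subsets of $\bbC(t)$ are uniformly definable;
\item some definable set of nonzero functions with no simple zero on the affine line contains all nonconstant $n$-th powers, for infinitely many pairwise coprime $n$.
\end{enumerate}
\end{remark}

\subsection*{Future directions}

We can neither prove nor refute radical descent, and we have no reason to expect a counterexample. If it is true, then Theorem~\ref{thm} describes what any proof of the decidability of $\bbC(t)$, or of the undefinability of $\bbC[t]$, would have to establish along the way.

There is nothing to prove for smooth rationally connected varieties, which always have points~\cite{GHS}. For a fixed abelian variety, the stabilization of points in radical towers was proved only very recently~\cite{MW}. A proof of the geometric Lang conjecture has also been announced; see the account in~\cite{NewStable}. That conjecture concerns varieties of general type, and we do not see how to deduce radical descent from it, even for a single K3 surface over $\bbC(t)$.

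\section{Detecting orders of vanishing}

We keep the notation $F = \bbC(B)$. Given a field $K \supseteq \bbC$ and $x \in K$, say that a system $\Phi$ is \emph{solvable at $x$} in $K$ if $\Phi(x, v) = 0$ for some nonzero $v \in K^{d+1}$. Put
\[ \mcN(\Phi) = \{ n \geq 1 : \Phi \text{ is solvable at } y^n \text{ in } \bbC(y) \}. \]
Thus $n \in \mcN(\Phi)$ exactly when $V_\Phi$ has a point over $\bbC(t^{1/n})$. The set $\mcN_d$ is the union of the $\mcN(\Phi)$ over all systems of complexity $d$ with $1 \notin \mcN(\Phi)$.

\begin{proposition}\label{prop:D}
For every $d$ there is a set $D_d \subseteq F \setminus \bbC$, definable without parameters, such that:
\begin{enumerate}
\item $w^n \in D_d$ for every nonconstant $w \in F$ and every $n \in \mcN_d$;
\item if $x \in D_d$ and $P \in B$ is a zero or pole of $x$, then $|\ord_P x| \in \mcN_d$.
\end{enumerate}
A defining formula can be computed from $d$ and $g$.
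\end{proposition}

Since $1 \notin \mcN_d$, the set $D = D_d$ satisfies (D1) and (D2), so this will complete the proof of Theorem~\ref{thm}. The proposition rests on the following lemma. The idea of controlling sections by degenerating the base curve comes from Graber, Harris, Mazur, and Starr~\cite{GHMS}. Specializing the constants of $\bbC(t)$ to rule out solutions is also used in~\cite[Section 3]{CFTY}.

\begin{lemma}\label{lem:local}
Let $x \in F$ be nonconstant, and suppose that $\Phi$ is solvable at $\lambda x$ in $F$ for every $\lambda \in \bbC^\times$. Then $|\ord_P x| \in \mcN(\Phi)$ for every zero or pole $P$ of $x$.
\end{lemma}

\begin{proof}
Let $e = \ord_P x$, and let $\pi \in F$ be a uniformizer at $P$. Choose a countable algebraically closed field $k \subseteq \bbC$ over which $\Phi$, $B$, $P$, $x$, and $\pi$ are defined. Write $F_0 = k(B)$, so that $F$ is the fraction field of the domain $F_0 \otimes_k \bbC$. Expansion at $P$ embeds $F_0$ in $k((\pi))$, and
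\[ x = \gamma \pi^e + (\text{higher powers of } \pi), \qquad \gamma \in k^\times. \]
Choose $\varepsilon \in \bbC \setminus k$, which is transcendental over $k$, and put $\lambda = \gamma^{-1} \varepsilon^{-e}$.

First we find a solution whose coefficients are algebraic over $k(\varepsilon)$. Let $v$ be a nonzero solution at $\lambda x$. By homogeneity we may clear denominators. The entries of $v$ then lie in $F_0 \otimes_k R$, where $R \subseteq \bbC$ is a finitely generated algebra over the algebraic closure $k_1$ of $k(\varepsilon)$. Write one nonzero entry as $\sum_j f_j \otimes a_j$, with the $f_j$ linearly independent over $k$ and $a_1 \neq 0$. By the Nullstellensatz, there is a $k_1$-algebra map $R \to k_1$ that does not kill $a_1$. Applying it gives a nonzero solution at $\lambda x$, which we again call $v$. Its entries lie in $F_0 \otimes_k k'$ for some finite extension $k'$ of $k(\varepsilon)$.

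By Puiseux's theorem, $k'$ embeds over $k(\varepsilon)$ in $k((\varepsilon^{1/q}))$ for some $q \geq 1$. Let $y$ be a new variable. This embedding, together with the substitution $\pi \mapsto \varepsilon y$ on $k((\pi))$, defines a ring homomorphism
\[ \rho \colon F_0 \otimes_k k' \longrightarrow k(y)((\varepsilon^{1/q})). \]
It is injective on $k'[\pi]$, because $y$ is transcendental over $k((\varepsilon^{1/q}))$. The source of $\rho$ is a domain that is algebraic over $k'[\pi]$, so each of its nonzero ideals contains a nonzero element of $k'[\pi]$. Hence $\rho$ is injective, and $\rho(v) \neq 0$.

By our choice of $\lambda$,
\[ \rho(\lambda x) = y^e + (\text{positive powers of } \varepsilon). \]
Multiply $\rho(v)$ by a power of $\varepsilon^{1/q}$ so that its entries are power series, at least one with nonzero constant term. It is still a solution, by homogeneity. Since $\Phi$ has coefficients in $k$, taking constant terms gives a nonzero vector $\bar v \in k(y)^{d+1}$ with $\Phi(y^e, \bar v) = 0$. Replacing $y$ by $y^{-1}$ if $e < 0$, we conclude that $|e| \in \mcN(\Phi)$.
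\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Suppose that $n \in \mcN(\Phi)$, that $w \in F$ is nonconstant, and that $\lambda \in \bbC^\times$. The embedding $\bbC(y) \to F$ given by $y \mapsto \lambda^{1/n} w$ shows that
\begin{equation}\label{eq:sub}
\Phi \text{ is solvable at } \lambda w^n \text{ in } F.
\end{equation}
In particular, if $1 \in \mcN(\Phi)$ then $\Phi$ is solvable at every nonconstant element of $F$. The converse follows from Lemma~\ref{lem:local}, applied to a uniformizer at any point of $B$.

Now let $D_d$ be the set of nonconstant $x \in F$ for which there is a system $\Phi$ of complexity $d$ such that
\begin{itemize}
\item $\Phi$ fails to be solvable in $F$ at some nonconstant element of $F$, and
\item $\Phi$ is solvable at $\lambda x$ in $F$ for every $\lambda \in \bbC^\times$.
\end{itemize}
The field $\bbC$ is definable in $F$, and the systems of complexity $d$ are parametrized by a definable set of tuples of constants. So this is a first-order condition without parameters, and it can be written down from $d$ and $g$.

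By the first paragraph, the first requirement says exactly that $1 \notin \mcN(\Phi)$. Property (1) now follows from~\eqref{eq:sub}, and property (2) follows from Lemma~\ref{lem:local}.
\end{proof}

Since $D_d$ records the exponents in $\mcN_d$ exactly, a decision procedure for $\bbC(t)$ would also make radical descent effective.

\begin{corollary}
If the function field of some complex curve is decidable, or if $\bbC[t]$ is not definable in $\bbC(t)$, then radical descent holds in every complexity. If $\bbC(t)$ is decidable in the language of rings with a constant for $t$, then the integer $N$ in Definition~\ref{def:descent} can be computed from $d$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm}. For the second, take $F = \bbC(t)$ and $N \geq 2$. Let $\sigma_{d,N}$ be the sentence asserting that no element of $D_d$ has the form $t^r w^N$, with $0 < r < N$ and $\gcd(r, N) = 1$.

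If some $n \in \mcN_d$ is coprime to $N$, then $t^n$ is such an element. Conversely, such an element has order congruent to $r$ modulo $N$ at $t = 0$. This order is nonzero and coprime to $N$, and its absolute value lies in $\mcN_d$ by Proposition~\ref{prop:D}. So $\sigma_{d,N}$ is true exactly when $N$ witnesses radical descent in complexity $d$. A witness exists by the first statement, and any multiple of a witness is again a witness. We can therefore find one by testing $N = 2, 3, \dots$ in turn.
\end{proof}

\end{document}
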